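\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{On the Artin--Procesi theorem for nonassociative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Artin--Procesi theorem for algebras with arbitrary multilinear operations of arity at least two, assuming neither associativity nor a unit. Let $R$ be such an algebra, nonzero and finitely generated as an ideal, and let $d\geq 2$. $(1)$ \textit{Rank}: Over any commutative ring, $R$ is Azumaya of rank $d$ if and only if its annihilator is zero, it satisfies the Capelli identities of order $d+1$, and no nonzero quotient satisfies those of order $d$. $(2)$ \textit{Isomorphism type}: If $A$ is central simple of dimension $d$ over any field, then $R$ is a form of $A$ over a commutative ring if and only if all its nonzero quotients have exactly the strict identities of $A$. Finitely many polynomials suffice for this test.

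As an application we show that, over an algebraically closed field, $A$ embeds in every finite dimensional algebra with the same identities if and only if the group scheme $\Aut(A)$ is smooth.
\end{abstract}

\maketitle

\section{Introduction}

Azumaya algebras are the twisted forms of matrix algebras over commutative rings. Their definition involves the center, and in a given ring the center may be hard to describe. The theorem of Artin and Procesi removes it from the question: a ring is Azumaya of rank $n^{2}$ if and only if it satisfies the identities of $n\times n$ matrices and none of its nonzero quotients satisfies those of smaller matrices (\cite{Artin}, \cite{Procesi}). This is one of the main links between PI theory and the theory of Brauer groups.

Twisted forms matter just as much outside associative algebra. Octonion and Albert algebras over rings are examples. So are the loop algebras underlying affine Kac--Moody algebras, and the multiloop algebras which occur in extended affine Lie theory \cite{GP}. Over an algebraically closed field, a finite dimensional simple algebra of any kind is determined by its identities (\cite{Razmyslov}, \cite{SZ}; see also \cite{BY}). It is natural to ask whether identities also recognize its forms over rings, as they do for matrices. We have not seen this question recorded as a formal conjecture. Our purpose is to answer it for every finite dimensional central simple algebra of dimension at least two.

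Two difficulties arise which are absent for matrices. First, a Lie algebra has no unit and its scalars are not among its elements. Secondly, a simple algebra need not be rigid. It may degenerate to a different simple algebra, and it may have deformations over nonreduced rings which no simple quotient detects. So the rank no longer determines the isomorphism type.

Let us fix the terminology. Throughout, $\Phi$ is a commutative ring, $d\geq2$ is an integer, and $\Omega$ is a finite set of operation symbols, each of arity at least $2$. An \textit{algebra} is a $\Phi$-module with a multilinear operation for each $\omega\in\Omega$. Commutative rings of scalars have a unit. A \textit{multiplication operator} of $R$ is a map $z\mapsto\omega(r_{1},\ldots,z,\ldots,r_{n})$ with the $r_{i}\in R$ fixed. These operators generate a subring $\M(R)$ of $\End_{\Phi}(R)$, to which we do not adjoin the identity. The ideals of $R$ are its $\M(R)$-stable submodules, and
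$$\Ann(R)=\{r\in R:\M(R)r=0\}.$$
The \textit{centroid} of $R$ is the centralizer of $\M(R)$ in $\End_{\Phi}(R)$. We say $R$ is \textit{finitely generated as an ideal} if some finite subset lies in no proper ideal. Unital algebras, simple algebras and finitely generated algebras all have this property.

\begin{defn}[cf. \cite{Muller}, \cite{Wisbauer}]
An algebra $R$ over a commutative ring $C$ is \textit{Azumaya of rank $d$} if it is a projective $C$-module of rank $d$ and $\M(R)=\End_{C}(R)$. When $C$ is a field we call $R$ \textit{central simple}.
\end{defn}

Let $\I_{d}$ be the set of $\Omega$-polynomials over $\Phi$ which vanish on every algebra that is free of rank $d$ over a commutative $\Phi$-algebra. The \textit{Capelli identities of order $n$} are all the polynomials which are multilinear and alternating in some $n$ of their variables. They belong to $\I_{n-1}$. Our first result concerns the rank.

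\begin{thm}\label{rank theorem}
Let $R\neq0$ be an algebra which is finitely generated as an ideal. The following are equivalent.
\begin{enumerate}
\item $R$ is Azumaya of rank $d$ over a commutative $\Phi$-algebra.
\item $R$ satisfies $\I_{d}$, and no nonzero homomorphic image of $R$ satisfies $\I_{d-1}$.
\item $\Ann(R)=0$, $R$ satisfies the Capelli identities of order $d+1$, and no nonzero homomorphic image of $R$ satisfies the Capelli identities of order $d$.
\end{enumerate}
If only the two conditions on Capelli identities in $(3)$ are assumed, then $R/\Ann(R)$ is Azumaya of rank $d$.
\end{thm}

\begin{rem}
For an associative ring with unit, $\M(R)$ is the image of $R\otimes R^{op}$. Taking $\Phi=\mathbb{Z}$ and $d=n^{2}$, and applying Kaplansky's theorem to the simple quotients, one recovers the theorem of Artin and Procesi.
\end{rem}

We turn to the isomorphism type. Suppose $\Phi=k$ is a field. A polynomial is a \textit{strict identity} of $R$ if it vanishes on $R\otimes_{k}C$ for every commutative $k$-algebra $C$. We write $\Id(R)$ for the set of strict identities. Multilinear identities are always strict, and if $k$ is infinite then all identities are.

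\begin{defn}
Let $A$ be a $k$-algebra. An algebra $R$ over a commutative $k$-algebra $C$ is a \textit{form of $A$ over $C$} if $R\otimes_{C}C'\cong A\otimes_{k}C'$ for some faithfully flat, finitely presented commutative $C$-algebra $C'$.
\end{defn}

Our main result is the next theorem. It places no restriction on $k$ and makes no rigidity assumption on $A$.

\begin{thm}\label{form theorem}
Let $A$ be a central simple algebra of dimension $d$ over a field $k$. There are polynomials $f_{1},\ldots,f_{s}\in\Id(A)$ and $h\notin\Id(A)$ such that the following are equivalent for every $k$-algebra $R\neq 0$ which is finitely generated as an ideal.
\begin{enumerate}
\item $R$ is a form of $A$ over a commutative $k$-algebra $C$.
\item $\Id(\bar{R})=\Id(A)$ for every nonzero homomorphic image $\bar{R}$ of $R$.
\item $R$ satisfies $f_{1},\ldots,f_{s}$, and $h\notin\Id(\bar{R})$ for every nonzero homomorphic image $\bar{R}$ of $R$.
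\end{enumerate}
In this case $C$ is the centroid of $R$, and $\mathfrak{a}\mapsto\mathfrak{a}R$ is a bijection from the ideals of $C$ to the ideals of $R$.
\end{thm}

\begin{rem}
The list $f_{1},\ldots,f_{s}$ is finite even though $\Id(A)$ need not be finitely based, as an example of Isaev and Kislitsin shows \cite{IK}.
\end{rem}

For Lie algebras in characteristic zero the statement takes the classical shape.

\begin{cor}\label{Lie}
Let $\mathfrak{g}$ be a central simple Lie algebra of dimension $d$ over a field of characteristic zero. A nonzero Lie algebra is a form of $\mathfrak{g}$ over a commutative algebra if and only if it is finitely generated as an ideal, it satisfies the identities of $\mathfrak{g}$, and none of its nonzero homomorphic images satisfies the Capelli identities of order $d$.
\end{cor}

In Section $6$ we apply Theorem \ref{form theorem} to finite dimensional algebras. The isomorphism theorem quoted above compares two simple algebras. We can now drop the simplicity of one of them. The outcome depends on the group scheme $\Aut(A)$, which is always smooth in characteristic zero.

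\begin{thm}\label{splitting theorem}
Let $A$ be a simple algebra of dimension $d$ over an algebraically closed field $k$.
\begin{enumerate}
\item Every finite dimensional algebra $R$ with $\Id(R)\supseteq\Id(A)$ is a direct product $R_{1}\times R_{2}$, where $R_{1}$ is zero or a form of $A$, and $\Id(R_{2})\supsetneq\Id(A)$.
\item The following are equivalent.
\begin{enumerate}
\item $\Aut(A)$ is smooth.
\item Every surjective homomorphism $R\rightarrow A$ splits, whenever $R$ is finite dimensional and $\Id(R)\supseteq\Id(A)$.
\item $A$ embeds in every finite dimensional algebra $R$ with $\Id(R)=\Id(A)$.
\end{enumerate}
\end{enumerate}
\end{thm}

Several of our tools come from earlier work. Nonassociative Azumaya algebras were studied by M\"{u}ller and Wisbauer (\cite{Muller}, \cite{Wisbauer}), and separable Jordan and alternative algebras by Bix (\cite{Bix1}, \cite{Bix2}). Rowen developed a structure theory, including results of Artin--Procesi type, for unital nonassociative rings with suitable central polynomials \cite{RowenNA}. The passage from an alternating central polynomial to a basis, used in Proposition \ref{local bases}, is adapted from the proofs of the associative theorem in \cite{Rowen}. Central polynomials of multiplication algebras, and the use of Capelli identities to manufacture scalars, go back to Razmyslov \cite{Razmyslov} (see also \cite{Zubrilin}, \cite{DZ}). In particular, for simple $R$ Theorem \ref{rank theorem} follows from his rank theorem.

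Condition $(2)$ of Theorem \ref{form theorem} appears in \cite{AK} for group graded associative algebras. There one generic algebra satisfying it is constructed, by refining a central polynomial until it vanishes on the simple algebras with additional identities. Our polynomial $h$ is a refinement of this kind. Finally, Theorem \ref{splitting theorem}(1) has a counterpart for finite algebras in \cite[Theorem 7]{BO}.

The paper is organized as follows. In Section $2$ we construct alternating central operators. Section $3$ proves the equivalence of $(1)$ and $(2)$ in Theorem \ref{rank theorem}, and Section $4$ deals with the Capelli identities. Section $5$ contains the proofs of Theorem \ref{form theorem} and Corollary \ref{Lie}. In Section $6$ we prove Theorem \ref{splitting theorem}.

\section{Central operators}

We begin with two standard lemmas. Note that if $R$ is an algebra over $C$ then $\M(R)$ is a $C$-module, because a scalar can be absorbed in a fixed argument of a multiplication operator.

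\begin{lem}\label{ideals}
Let $R$ be Azumaya of rank $d$ over $C$. Then $C$ is the centroid of $R$, $\Ann(R)=0$, and $R$ is finitely generated as an ideal. The map $\mathfrak{a}\mapsto\mathfrak{a}R$ is a bijection between the ideals of $C$ and those of $R$, and $R/\mathfrak{a}R$ is Azumaya of rank $d$ over $C/\mathfrak{a}$.
\end{lem}

\begin{proof}
The ring $\M(R)=\End_{C}(R)$ contains $C$. Hence $\Ann(R)=0$, generators of the $C$-module $R$ generate it as an ideal, and the centroid is the center $C$ of $\End_{C}(R)$. The ideals of $R$ are its $\End_{C}(R)$-submodules, and Morita theory gives the bijection. Finally $\End_{C}(R)$ maps onto $\End_{C/\mathfrak{a}}(R/\mathfrak{a}R)$ since $R$ is projective.
\end{proof}

An algebra $B$ is \textit{simple} if $\M(B)\neq0$ and its only ideals are $0$ and $B$.

\begin{lem}\label{simple}
If $B$ is simple, then its centroid $K$ is a field, $B$ is a $K$-algebra, and $\M(B)$ is dense in $\End_{K}(B)$.
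\end{lem}

\begin{proof}
The ideal $\Ann(B)$ is proper, hence zero, so $\M(B)b=B$ for every $b\neq0$. Thus $B$ is an irreducible $\M(B)$-module and its commutant $K$ is a division ring. For $\alpha,\beta\in K$, both $\alpha\beta$ and $\beta\alpha$ send $\omega(b_{1},b_{2},\ldots)$ to $\omega(\alpha b_{1},\beta b_{2},\ldots)$. Products span $B$, so $K$ is commutative. The last assertion is the density theorem.
\end{proof}

An \textit{operator monomial} is a nonempty formal product of multiplication operators whose fixed arguments are $\Omega$-monomials. An \textit{operator polynomial} $u$ is a linear combination of these. Applied to a new variable $z$, it gives an ordinary polynomial $uz$. The values of $u$ on $R$ lie in $\M(R)$. Conversely, each element of $\M(R)$ is a sum of values of multilinear operator monomials.

\begin{defn}
A \textit{central operator} is a multilinear operator polynomial $c(x;y)=c(x_{1},\ldots,x_{d};y_{1},y_{2},\ldots)$ with integer coefficients such that
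\begin{enumerate}
\item $c$ is alternating in $x_{1},\ldots,x_{d}$;
\item on every algebra which is free of rank $d$ over a commutative ring, the values of $c$ are scalar operators.
\end{enumerate}
\end{defn}

We shall use the existence of a multilinear associative polynomial $g(t_{1},\ldots,t_{m})$ with integer coefficients whose values on $M_{d}(C)$ are scalar for every commutative ring $C$, and which is a nonidentity of $M_{d}(K)$ for every field $K$ (\cite[\S1.4]{Rowen}).

\begin{lem}\label{existence}
Let $B$ be central simple of dimension $d$ over a field $K$. Then some central operator does not vanish on $B$.
\end{lem}

\begin{proof}
Fix a basis $b_{1},\ldots,b_{d}$, with dual basis $b_{i}^{*}$ and matrix units $e_{ij}\in\M(B)$. Consider the linear maps $b\mapsto L(b)$, where $L(b)$ is a multiplication operator with $b$ in one of its fixed arguments and constants in the others. Since $\Ann(B)=0$ and all arities are at least $2$, no $b\neq0$ is killed by all these maps. Hence the matrix entries of the $L(b)$ span $B^{*}$. It follows that $\lambda_{i}(b)=b_{i}^{*}(b)e_{11}$ is a sum of maps $b\mapsto uL(b)u'$ with $u,u'\in\M(B)$. Now
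$$\sum_{\sigma\in Sym(d)}(-1)^{\sigma}\lambda_{1}(b_{\sigma(1)})\cdots\lambda_{d}(b_{\sigma(d)})=e_{11}.$$
Expand the $\lambda_{i}$ and multiply on both sides by elements of $\M(B)$. We find that every element of $\End_{K}(B)$ is a sum of values of polynomials
$$P(x;y)=\sum_{\sigma\in Sym(d)}(-1)^{\sigma}p(x_{\sigma(1)},\ldots,x_{\sigma(d)};y),$$
with $p$ a multilinear operator monomial. As $g$ is multilinear and does not vanish on $\End_{K}(B)$, there are such a $P$ and multilinear operator monomials $u_{2},\ldots,u_{m}$, all in disjoint variables, for which $c=g(P,u_{2},\ldots,u_{m})$ does not vanish on $B$. This $c$ is a central operator.
\end{proof}

For a $d$-tuple $X=(x_{1},\ldots,x_{d})$, write $X[i,z]$ for the tuple obtained by replacing $x_{i}$ with $z$. Suppose a polynomial $f(X;z)$, possibly involving other variables, is multilinear and alternating in $X$ and linear in $z$. Then the difference of the two sides of
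\begin{equation}\label{Cramer}
f(X;z)=\sum_{i=1}^{d}f(X[i,z];x_{i})
\end{equation}
is alternating in $x_{1},\ldots,x_{d},z$. So (\ref{Cramer}) is a Capelli identity of order $d+1$. In particular, for each central operator $c$ the following finitely many identities belong to $\I_{d}$:
\begin{align}
c(X;Y)\,\omega(z_{1},\ldots,z_{n})&=\omega(z_{1},\ldots,c(X;Y)z_{i},\ldots,z_{n})\quad(\omega\in\Omega,\ 1\leq i\leq n),\label{central}\\
c(X;Y)z&=\sum_{i=1}^{d}c(X[i,z];Y)x_{i}.\label{coordinates}
\end{align}

\section{Azumaya algebras}

The next proposition produces the ring of scalars, together with local bases in which coordinates are given by polynomials. It is used in the proofs of both Theorem \ref{rank theorem} and Theorem \ref{form theorem}.

\begin{prop}\label{local bases}
Let $R\neq0$ be finitely generated as an ideal and let $\mathcal{C}$ be a set of central operators. Suppose that $R$ satisfies $(\ref{central})$ and $(\ref{coordinates})$ for every $c\in\mathcal{C}$, and that on each nonzero homomorphic image of $R$ some $c\in\mathcal{C}$ does not vanish. Let $C\subseteq\End_{\Phi}(R)$ be the unital subalgebra generated by the values of the $c\in\mathcal{C}$. Then the following hold.
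\begin{enumerate}
\item $C$ is commutative, $R$ is a $C$-algebra, and finitely many values of elements of $\mathcal{C}$ generate the unit ideal of $C$.
\item If $\delta=c(X;Y)$ is such a value, then $X$ is a basis of $R_{\delta}$ over $C_{\delta}$, and the $i$th coordinate of $r\in R$ is $c(X[i,r];Y)/\delta$.
\item $R$ is Azumaya of rank $d$ over $C$.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)$ The values $\delta$ lie in $\M(R)$, and by (\ref{central}) they lie in the centroid. So they commute, and $R$ is a $C$-algebra. Each $\delta R$ is an ideal, and every $c\in\mathcal{C}$ vanishes on $R/\sum\delta R$. Hence $R=\sum\delta R$. Since $R$ is finitely generated as an ideal, $R=\delta_{1}R+\cdots+\delta_{t}R$ for finitely many values. By (\ref{coordinates}), each $\delta_{l}R$ lies in a $C$-submodule with $d$ generators. Thus $R$ is a finitely generated faithful $C$-module, and Nakayama's lemma gives $(\delta_{1},\ldots,\delta_{t})=C$.

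$(2)$ The map $r\mapsto c(X[i,r];Y)$ from $R$ to $C$ is $C$-linear. It sends $x_{i}$ to $\delta$, and $x_{j}$ to $0$ for $j\neq i$. Together with (\ref{coordinates}) this proves the claim.

$(3)$ By $(1)$ and $(2)$, $R$ is projective of rank $d$. Let $\mathfrak{m}$ be a maximal ideal of $C$, and put $K=C/\mathfrak{m}$ and $B=R/\mathfrak{m}R$. Being alternating, a central operator vanishes on any algebra of dimension less than $d$ over a field. The hypothesis therefore shows that $B$ is a simple $K$-algebra and that its dimension over its centroid is at least $d$. So its centroid is $K$, and $\M(B)=\End_{K}(B)$ by Lemma \ref{simple}. Thus $\M(R)+\mathfrak{m}\End_{C}(R)=\End_{C}(R)$ for every $\mathfrak{m}$, and $\M(R)=\End_{C}(R)$ by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank theorem}, first part]
$(1\Rightarrow2,3)$: Let $R$ be Azumaya of rank $d$ over $C$. It embeds in the product of its localizations at maximal ideals, so it satisfies $\I_{d}$. By Lemma \ref{ideals}, $\Ann(R)=0$ and every nonzero homomorphic image of $R$ maps onto a central simple algebra $R/\mathfrak{m}R$ of dimension $d$. By Lemma \ref{existence} the latter violates a Capelli identity of order $d$, and hence violates $\I_{d-1}$.

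$(2\Rightarrow1)$: We apply Proposition \ref{local bases} to the set of all central operators. Every proper ideal of $R$ lies in a maximal one, since $R$ is finitely generated as an ideal. So it is enough to find a nonvanishing central operator on each quotient $B$ of $R$ by a maximal ideal.

Polynomials in $\I_{d-1}$ have no linear terms, so an algebra with zero operations satisfies $\I_{d-1}$. Hence $B$ is simple. Let $K$ be its centroid. By the Amitsur--Levitzki theorem, $s_{2d}(u_{1},\ldots,u_{2d})z\in\I_{d}$ for all operator monomials $u_{i}$, where $s_{2d}$ is the standard polynomial. So $\M(B)$ satisfies $s_{2d}$. Since $M_{d+1}(K)$ does not, density gives $\dim_{K}B\leq d$. If the dimension were less than $d$, then $B$ would embed in a $K$-algebra of dimension $d-1$ and would satisfy $\I_{d-1}$. Thus $B$ is central simple of dimension $d$, and Lemma \ref{existence} applies.
\end{proof}

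\section{Capelli identities}

In this section $R$ satisfies the Capelli identities of order $d+1$, and we write $\M=\M(R)$. Thus (\ref{Cramer}) holds in $R$, but (\ref{central}) is not yet available. We shall show that all of $\I_{d}$ holds after multiplication by sufficiently many alternating operators.

Take an operator polynomial which is multilinear and alternating in $x_{1},\ldots,x_{d}$, and fix values in $R$ for its other variables. Let $\Psi$ be the set of maps $\psi:R^{d}\rightarrow\M$ obtained in this way. For $X\in R^{d}$, the set
$$\J_{X}=\{\psi(X):\psi\in\Psi\}$$
is a two sided ideal of $\M$.

\begin{lem}\label{absorption}
For every $f\in\I_{d}$ there is an integer $N$ such that $\J_{X}^{N}$ annihilates all values of $f$ on $R$, for every $X\in R^{d}$.
\end{lem}

\begin{proof}
For a monomial $v$, let $\ell(v)$ be the total number of occurrences of variables and operation symbols in $v$. Choose $N$ greater than $\ell(v)$ for all monomials $v$ of $f$. Fix $X=(x_{1},\ldots,x_{d})\in R^{d}$ and $\psi_{1},\ldots,\psi_{N}\in\Psi$. We consider products
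$$\psi_{1}(X_{1})\cdots\psi_{N}(X_{N})$$
in which each argument $X_{a}$ is either $X$ or of the form $X[j,r]$ with $r\in R$.

We claim that such a product is unchanged when an argument $X$ is exchanged with an argument $X[j,r]$. Indeed, apply (\ref{Cramer}) to that copy of $X$ and that occurrence of $r$. In the $i$th term the two arguments become $X[i,r]$ and $X[j,x_{i}]$. By alternation only the term $i=j$ survives, which proves the claim. Any transposition of two other arguments is a composite of three exchanges with $X$. So the product is symmetric in its arguments, provided one of them is $X$.

Let $S$ be the polynomial ring over $\Phi$ in commuting variables $t_{i,r}$, where $1\leq i\leq d$ and $r\in R$. By the symmetry just proved, we may define a linear map $\Theta$ from polynomials of degree less than $N$ to $\M$ by
$$\Theta(t_{i_{1},r_{1}}\cdots t_{i_{m},r_{m}})=\psi_{1}(X[i_{1},r_{1}])\cdots\psi_{m}(X[i_{m},r_{m}])\,\psi_{m+1}(X)\cdots\psi_{N}(X).$$
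For $w\in\Phi\cdot1+\M$ and $p\in S$ with $\deg p+1<N$, formula (\ref{Cramer}) gives
\begin{equation}\label{one step}
\Theta(p)\,w(r)=\sum_{i}\Theta(p\,t_{i,r})\,w(x_{i}).
\end{equation}

Now let $B$ be the $S$-algebra with basis $b_{1},\ldots,b_{d}$ and operations
$$\omega(b_{j_{1}},\ldots,b_{j_{n}})=\sum_{i}t_{i,\,\omega(x_{j_{1}},\ldots,x_{j_{n}})}\,b_{i}.$$
For $r\in R$ put $\hat{r}=\sum_{i}t_{i,r}b_{i}$. Fix $r_{1},r_{2},\ldots\in R$. For a monomial $v$ write $v(\hat{r}_{1},\hat{r}_{2},\ldots)=\sum_{i}v_{i}b_{i}$, so that $v_{i}\in S$ is homogeneous of degree $\ell(v)$. We claim that
\begin{equation}\label{all steps}
\Theta(p)\,w(v(r_{1},r_{2},\ldots))=\sum_{i}\Theta(p\,v_{i})\,w(x_{i})\qquad\text{whenever }\deg p+\ell(v)<N.
\end{equation}
For a variable this is (\ref{one step}). For $v=\omega(v^{(1)},\ldots,v^{(n)})$, apply the induction hypothesis to $v^{(1)},\ldots,v^{(n)}$ in turn, each time absorbing $\omega$ and its other arguments into $w$. Then apply (\ref{one step}) to the elements $\omega(x_{j_{1}},\ldots,x_{j_{n}})$ which appear. This proves (\ref{all steps}).

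Since $B$ is free of rank $d$, the polynomial $f$ vanishes on it. Take $p=1$ and $w=1$ in (\ref{all steps}) and sum over the terms of $f$. We obtain $\psi_{1}(X)\cdots\psi_{N}(X)f(r_{1},r_{2},\ldots)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank theorem}, second part]
Assume the two conditions on Capelli identities in $(3)$. For $X\in R^{d}$, let $I_{X}$ be the set of values of polynomials which are multilinear and alternating in $d$ variables, these being evaluated at $X$. Each $I_{X}$ is an ideal, and $R/\sum I_{X}$ satisfies the Capelli identities of order $d$. Hence $R=\sum I_{X}$, and by finite generation $R=I_{X_{1}}+\cdots+I_{X_{t}}$. In particular $R=\M R$, because $d\geq2$. Decomposing one fixed argument of a multiplication operator along this sum, we get
$$\M=\J_{X_{1}}+\cdots+\J_{X_{t}},\qquad\text{and so}\qquad\M^{tN}\subseteq\J_{X_{1}}^{N}+\cdots+\J_{X_{t}}^{N}.$$
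By Lemma \ref{absorption}, every value of a polynomial in $\I_{d}$ is annihilated by a power of $\M$. If $\Ann(R)=0$ these values are zero. This proves $(3\Rightarrow2)$.

For the last assertion, note that $R/\Ann(R)\neq0$ since $\M R=R$. It remains to show that its annihilator is zero, that is, $\M^{2}z=0$ implies $\M z=0$. As $R=\M^{2}R$, the algebra $R$ is spanned by elements $u\psi(X)r$ with $u\in\M$, $\psi\in\Psi$, $X\in R^{d}$ and $r\in R$. Put such an element in one argument of $\omega$ and $z$ in another. By (\ref{Cramer}),
$$\omega(\ldots,u\psi(X)r,\ldots,z,\ldots)=\sum_{i}\omega(\ldots,u\psi(X[i,z])r,\ldots,x_{i},\ldots).$$
Here $\psi(X[i,z])r\in\M z$, so $u\psi(X[i,z])r=0$. Hence $\M z=0$, as required.
\end{proof}

\begin{example}
The condition $\Ann(R)=0$ does not follow from the other two conditions in $(3)$. Let $R=\mathfrak{sl}_{p}$ over an algebraically closed field of characteristic $p\geq3$, and let $d=p^{2}-2$. The nonzero quotients of $R$ are $R$ and the central simple algebra $\mathfrak{psl}_{p}$ of dimension $d$. Neither satisfies the Capelli identities of order $d$. On the other hand, $R$ has a basis of $d+1$ elements, one of which is central, so it satisfies those of order $d+1$. Having a nonzero annihilator, $R$ is not Azumaya.
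\end{example}

\section{Forms of a central simple algebra}

From now on $\Phi=k$ is a field, and $A$ is central simple of dimension $d$ over $k$. The plan is to translate equations on structure constants into polynomial identities.

Let $V$ be the affine space over $k$ of structure constants of $d$-dimensional algebras. An algebra $B$ with a basis $X$ over a commutative $k$-algebra $C$ determines a point $\gamma(B,X)\in V(C)$. Fix a basis of $A$, and use it to identify $\GL_{d}(C)$ with the set of bases of $A\otimes_{k}C$. We obtain the orbit map
$$\pi:\GL_{d}\rightarrow V,\qquad X\mapsto\gamma(A\otimes_{k}C,X).$$
We need the following facts on orbits of a smooth algebraic group over a field (\cite[II, \S5.3]{DG}). The image $O$ of $\pi$ is open in its closure $\bar{O}$. If both are given the reduced structure, then $\pi:\GL_{d}\rightarrow O$ is faithfully flat.

\begin{lem}\label{orbit}
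If $\gamma(B,X)\in O(C)$, then $B$ is a form of $A$ over $C$.
\end{lem}

\begin{proof}
The fiber product $\GL_{d}\times_{O}\Spec C$ is closed in $\GL_{d}\times_{k}\Spec C$, so it is an affine scheme $\Spec C'$. The ring $C'$ is faithfully flat and finitely presented over $C$. By construction $A\otimes_{k}C'$ has a basis with the same structure constants as $X$.
\end{proof}

Let $c(X;Y)$ be a central operator and let $q\in k[V]$. Put $m=\max(1,\deg q)$ and homogenize $q$ to degree $m$ with one additional variable. Substitute $c(X;Y)$ for this variable. For the coordinate which records the $i$th coefficient of $\omega(x_{j_{1}},\ldots,x_{j_{n}})$, substitute
$$c(X[i,\omega(x_{j_{1}},\ldots,x_{j_{n}})];Y).$$
Ordering the factors in any fixed way, we obtain an operator polynomial $q_{c}(X;Y)$. In the situation of Proposition \ref{local bases}(2) we have
\begin{equation}\label{translation}
q_{c}(X;Y)=\delta^{m}\,q(\gamma(R_{\delta},X))\quad\text{in }C_{\delta}.
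\end{equation}

\begin{lem}\label{equations and identities}
Let $B$ be a $k$-algebra.
\begin{enumerate}
\item If $c$ vanishes on $B$, then $q_{c}z\in\Id(B)$.
\item Suppose $B$ has dimension $d$ over a field $K\supseteq k$, and $c$ does not vanish on $B$. Then $q_{c}z\in\Id(B)$ if and only if $q(\gamma(B\otimes_{K}L,X))=0$ for every field extension $L/K$ and every basis $X$ of $B\otimes_{K}L$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ The identity $cz$ is multilinear, hence strict, and $q_{c}z$ is a consequence of it.

$(2)$ Let $X$ and $Y$ consist of generic elements of $B$, whose coordinates are independent indeterminates $\xi$ over $K$. Then $q_{c}z\in\Id(B)$ if and only if $q_{c}(X;Y)=0$ on $B\otimes_{K}K(\xi)$. The tuple $X$ is a basis of this algebra, and $\delta=c(X;Y)$ is a nonzero scalar. By (\ref{coordinates}),
$$q_{c}(X;Y)=\delta^{m}q(\gamma(B\otimes_{K}K(\xi),X)).$$
The last factor is a regular function of the basis. It vanishes at the generic basis if and only if it vanishes identically.
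\end{proof}

We can now list the polynomials of Theorem \ref{form theorem}. By Lemma \ref{existence}, fix a central operator $c$ which does not vanish on $A$. Let $f_{1},\ldots,f_{s}$ consist of the identities (\ref{central}) and (\ref{coordinates}) for $c$, together with the polynomials $q_{c}z$, where $q$ runs over a finite generating set of the ideal of $\bar{O}$. Choose $q^{\circ}\in k[V]$ which vanishes on the closed set $Z=\bar{O}\setminus O$ but not identically on $O$, and put
$$h=q^{\circ}_{c}z.$$
By Lemma \ref{equations and identities}, $f_{i}\in\Id(A)$ and $h\notin\Id(A)$.

\begin{proof}[Proof of Theorem \ref{form theorem}]
$(1\Rightarrow2)$: Suppose $R\otimes_{C}C'\cong A\otimes_{k}C'$ with $C'$ faithfully flat over $C$. Then $R$ embeds in $A\otimes_{k}C'$, so $\Id(R)\supseteq\Id(A)$. By descent $R$ is projective of rank $d$. The inclusion $\M(R)\subseteq\End_{C}(R)$ becomes an equality over $C'$, so $R$ is Azumaya over $C$. Lemma \ref{ideals} now gives the last sentence of the theorem.

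In particular, a nonzero homomorphic image has the form $\bar{R}=R/\mathfrak{a}R$ with $\mathfrak{a}\neq C$. The ring $C''=C'/\mathfrak{a}C'$ is nonzero, and $\bar{R}\otimes_{k}C''$ maps onto $\bar{R}\otimes_{C}C''\cong A\otimes_{k}C''$, which contains $A$. Hence $\Id(\bar{R})\subseteq\Id(A)$, and equality follows.

$(2\Rightarrow3)$: Clear.

$(3\Rightarrow1)$: By Lemma \ref{equations and identities}(1), $c$ does not vanish on any nonzero homomorphic image of $R$. So Proposition \ref{local bases} applies with $\mathcal{C}=\{c\}$. Let $C$ be the ring it provides, and let $\delta=c(X;Y)$ be one of finitely many values which generate the unit ideal. If $q$ is one of the chosen generators of the ideal of $\bar{O}$, then $q_{c}(X;Y)=0$. By (\ref{translation}), $q(\gamma(R_{\delta},X))=0$ in $C_{\delta}$. This is an equality in $C_{\delta}$ itself, nilpotents included, so $\gamma(R_{\delta},X)$ is a morphism of schemes
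$$\Spec C_{\delta}\rightarrow\bar{O}.$$

Suppose it sends a prime $\mathfrak{p}$ into $Z$. Let $K$ be the residue field of $\mathfrak{p}$ and put $B=R\otimes_{C}K$. The set $Z$ is stable under change of basis, so $q^{\circ}$ vanishes on the structure constants of $B$ in every basis, over every extension field. By Lemma \ref{equations and identities}, $h\in\Id(B)$. Then $h$ is a strict identity of the image of $R$ in $B$. This image is nonzero, contrary to $(3)$.

The morphism therefore factors through the open subscheme $O$. By Lemma \ref{orbit}, $R_{\delta}$ is a form of $A$ over $C_{\delta}$. The product of the resulting extensions, over our finitely many $\delta$, is faithfully flat and finitely presented over $C$. So $R$ is a form of $A$ over $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Lie}]
The conditions are necessary by Lemma \ref{ideals} and Theorems \ref{rank theorem} and \ref{form theorem}. Conversely, suppose $R$ satisfies them, and take $A=\mathfrak{g}$ above. As $\I_{d}\subseteq\Id(\mathfrak{g})$, Theorem \ref{rank theorem} shows that $R$ is Azumaya of rank $d$ over some $C$. By Lemma \ref{ideals} and Theorem \ref{form theorem}, it suffices to prove $\Id(B)=\Id(\mathfrak{g})$ for $B=R/\mathfrak{m}R$, where $\mathfrak{m}$ is a maximal ideal of $C$.

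Let $K=C/\mathfrak{m}$ and choose a central operator $c'$ which does not vanish on $B$. If $q$ vanishes on $O$, then $q_{c'}z\in\Id(\mathfrak{g})\subseteq\Id(B)$ by Lemma \ref{equations and identities}. By the same lemma, the structure constants of $B$ lie in $\bar{O}(K)$. Over an algebraic closure $\bar{K}$, the orbit of a semisimple Lie algebra is open in the variety of Lie algebra structures (\cite{NR} and Whitehead's second lemma). So the orbit of $B\otimes_{K}\bar{K}$ meets $O(\bar{K})$. Thus $B\otimes_{K}\bar{K}\cong\mathfrak{g}\otimes_{k}\bar{K}$, and $\Id(B)=\Id(\mathfrak{g})$.
\end{proof}

\begin{example}
For general $A$ the polynomial $h$ cannot be replaced by Capelli identities. In characteristic zero, let $A_{t}$ be the anticommutative algebra with basis $e_{-},e_{0},e_{+}$ and
$$e_{0}e_{+}=2e_{+},\qquad e_{0}e_{-}=-2e_{-},\qquad e_{+}e_{-}=e_{0}+te_{+}.$$
Then $A_{0}=\mathfrak{sl}_{2}$, and rescaling $e_{+}$ and $e_{-}$ shows that $A_{t}\cong A_{1}$ for $t\neq0$. Central simplicity is an open condition, so $A_{1}$ is central simple. By continuity $\mathfrak{sl}_{2}$ satisfies all identities of $A_{1}$, and it is simple of the same dimension. Yet it is not a form of $A_{1}$, in which the Jacobi identity fails.
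\end{example}

\section{Finite dimensional algebras}

In this section $k$ is algebraically closed and $A$ is simple of dimension $d$. By Lemma \ref{simple}, $A$ is central simple. We keep the notation $O$, $\pi$, $c$, $q^{\circ}$ and $h$ of Section $5$.

\begin{proof}[Proof of Theorem \ref{splitting theorem}]
$(1)$ By (\ref{central}), the values of $c$ on $R$ generate a commutative unital subalgebra $C_{0}$ of the centroid. Let $\mathfrak{h}$ be the ideal of $C_{0}$ generated by the values of $q^{\circ}_{c}$. Since $C_{0}$ is finite dimensional, $\mathfrak{h}^{n}=\mathfrak{h}^{n+1}=eC_{0}$ for some $n\geq1$ and some idempotent $e$. Put $R_{1}=eR$ and $R_{2}=(1-e)R$, so that $R=R_{1}\times R_{2}$.

The values of $h$ on $R_{1}$ span $\mathfrak{h}R_{1}=R_{1}$. Thus no nonzero homomorphic image of $R_{1}$ satisfies $h$. By Theorem \ref{form theorem}, $R_{1}$ is zero or a form of $A$. On $R_{2}$, the product of $n$ copies of $q^{\circ}_{c}$ in disjoint variables vanishes. It does not vanish on $A$, where $q^{\circ}_{c}$ takes a nonzero scalar value. So $\Id(R_{2})\supsetneq\Id(A)$.

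$(2)$ $(a\Rightarrow b,c)$: Suppose $R_{1}\neq0$, and let $C$ be its centroid. The $C$-scheme of isomorphisms $A\otimes_{k}C\rightarrow R_{1}$ is affine and of finite presentation, and it becomes $\Aut(A)$ after a faithfully flat extension. Hence it is smooth and surjective over $\Spec C$. Now $C$ is a finite product of Artinian local rings with residue field $k$, so this scheme has a $C$-point. Thus $R_{1}\cong A\otimes_{k}C$. If $\Id(R)=\Id(A)$ then $R_{1}\neq0$, and $(c)$ follows.

Let $\varphi:R\rightarrow A$ be surjective. The ideal $\varphi(R_{2})$ satisfies more identities than $A$, so it is zero. Hence $\varphi$ maps $R_{1}=A\otimes_{k}C$ onto $A$. By Lemma \ref{ideals}, its kernel there is $A\otimes_{k}\mathfrak{a}$ for a proper ideal $\mathfrak{a}$ of $C$. So $\varphi$ is injective on $A\otimes1$, and maps it isomorphically onto $A$. This proves $(b)$.

$(b\text{ or }c\Rightarrow a)$: Suppose $\Aut(A)$ is not smooth, that is, $\dim\Der(A)>\dim\Aut(A)$. The orbit $O$ has dimension $d^{2}-\dim\Aut(A)$, whereas the kernel of $d\pi$ at the identity is $\Der(A)$. So there is a tangent vector $\theta$ to $O$ at $\pi(1)$ which is not in the image of $d\pi$. View $\theta$ as a point of $O(k[\varepsilon])$, where $\varepsilon^{2}=0$, and let $R$ be the $k[\varepsilon]$-algebra with these structure constants. It is a form of $A$ by Lemma \ref{orbit}. Hence $\Id(R)=\Id(A)$, and $R/\varepsilon R=A$.

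It is enough to show that $A$ does not embed in $R$, for then both $(b)$ and $(c)$ fail. Suppose $\sigma:A\rightarrow R$ is an embedding. The operations of $\varepsilon R$ are zero, so $\sigma$ induces an automorphism of $A$ modulo $\varepsilon$. We may assume this automorphism is the identity. Then $\sigma$ extends to an isomorphism $A\otimes_{k}k[\varepsilon]\rightarrow R$. Pulling back the given basis of $R$, we obtain a point of $\GL_{d}(k[\varepsilon])$ which reduces to $1$ and maps to $\theta$. This contradicts the choice of $\theta$.
\end{proof}

\begin{example}
The Witt algebra $W=\Der(k[t]/(t^{p}))$ in characteristic $p\geq5$ has $\dim\Der(W)=p$ and $\dim\Aut(W)=p-1$. The proof therefore gives a Lie algebra of dimension $2p$ which has exactly the identities of $W$ and contains no copy of $W$.
\end{example}

Final remarks: Finite generation as an ideal cannot be omitted from Theorems \ref{rank theorem} and \ref{form theorem}. A direct sum of infinitely many copies of $A$ meets all the other requirements, but by Lemma \ref{ideals} it is not Azumaya. We also note that our list $f_{1},\ldots,f_{s}$ depends on equations for the orbit closure of $A$, and we have not bounded the degrees of these polynomials in terms of $d$.

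\begin{thebibliography}{99}

\bibitem{AK} E. Aljadeff and Y. Karasik, {\em On generic $G$-graded Azumaya algebras}, arXiv preprint, 2020.

\bibitem{Artin} M. Artin, {\em On Azumaya algebras and finite dimensional representations of rings}, J. Algebra 11 (1969), 532--563.

\bibitem{BO} Y. Bahturin and A. Olshanskii, {\em Locally finite varieties of nonassociative algebras}, arXiv:2603.09655.

\bibitem{BY} Y. Bahturin and F. Yasumura, {\em Distinguishing simple algebras by means of polynomial identities}, S\~{a}o Paulo J. Math. Sci. 13 (2019), 39--72.

\bibitem{Bix1} R. Bix, {\em Separable Jordan algebras over commutative rings I}, J. Algebra 57 (1979), 111--143.

\bibitem{Bix2} R. Bix, {\em Separable alternative algebras over commutative rings}, J. Algebra 92 (1985), 81--103.

\bibitem{DG} M. Demazure and P. Gabriel, {\em Groupes alg\'{e}briques, Tome I}, Masson, Paris, 1970.

\bibitem{DZ} V. Drensky and M. Zaicev, {\em Weak central polynomials for algebras of multiplications of simple algebras}, arXiv:2609.10362.

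\bibitem{GP} P. Gille and A. Pianzola, {\em Galois cohomology and forms of algebras over Laurent polynomial rings}, Math. Ann. 338 (2007), 497--543.

\bibitem{IK} I. M. Isaev and A. V. Kislitsin, {\em Example of simple finite dimensional algebra with no finite basis of its identities}, Comm. Algebra 41 (2013), 4593--4601.

\bibitem{Muller} G. N. M\"{u}ller, {\em Nicht assoziative separable Algebren \"{u}ber Ringen}, Abh. Math. Sem. Univ. Hamburg 40 (1974), 115--131.

\bibitem{NR} A. Nijenhuis and R. W. Richardson, {\em Deformations of Lie algebra structures}, J. Math. Mech. 17 (1967), 89--105.

\bibitem{Procesi} C. Procesi, {\em On a theorem of M. Artin}, J. Algebra 22 (1972), 309--315.

\bibitem{Razmyslov} Yu. P. Razmyslov, {\em Identities of algebras and their representations}, Translations of Mathematical Monographs 138, American Mathematical Society, Providence, RI, 1994.

\bibitem{RowenNA} L. H. Rowen, {\em Polynomial identities of nonassociative rings, I--III}, Illinois J. Math. 22 (1978) and 23 (1979).

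\bibitem{Rowen} L. H. Rowen, {\em Polynomial identities in ring theory}, Pure and Applied Mathematics 84, Academic Press, New York, 1980.

\bibitem{SZ} I. Shestakov and M. Zaicev, {\em Polynomial identities of finite dimensional simple algebras}, Comm. Algebra 39 (2011), 929--932.

\bibitem{Wisbauer} R. Wisbauer, {\em Modules and algebras: bimodule structure and group actions on algebras}, Pitman Monographs 81, Longman, Harlow, 1996.

\bibitem{Zubrilin} K. A. Zubrilin, {\em Algebras satisfying Capelli identities}, Sb. Math. 186 (1995), 359--370.

\end{thebibliography}
\end{document}
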